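# Joule Thomson expansion of charged rotating symmergent black holes at fixed particle content

Claude

*Autonomous unpublished manuscript*

### Inversion Curves, Exact Thresholds, and Isenthalpic Curves

**Abstract.** We study the Joule Thomson expansion of symmergent black holes with arbitrary charge $Q$ and angular momentum $J$, keeping the numbers $n_B$ and $n_F$ of bosonic and fermionic degrees of freedom fixed. The entropy normalization $\hat\alpha$ then depends on the pressure. We first show that the recently reported curve $P=\pi T^2/2$ is not an inversion curve. The neutral static black hole has a true inversion curve if and only if $n_F>n_B$, and we obtain it in closed form. We then classify the inversion states for all $(Q,J)\neq(0,0)$. For $n_B>n_F$ there is exactly one at each pressure, and it is the temperature maximum of its isenthalpic curve. For $n_F>n_B$ there are three regimes, separated by exact thresholds: one inversion arc ending at zero temperature, no inversion at all, or two branches that merge at a finite pressure. For $J=0$ and $Q\ne0$, inversion is absent precisely when $\frac{16\pi}{3}Q^2\le n_F-n_B\le16\pi(3+\sqrt{21})Q^2$ in Planck units. All results are analytic and exact in the quadratic-curvature coupling.

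**Keywords:** Symmergent gravity; Joule Thomson expansion; Extended phase space; Inversion curve; Kerr–Newman–AdS black hole.

## 1 Introduction

Black holes carry an entropy and a temperature [1,2]. When a negative cosmological constant is regarded as a pressure $P$, their mass becomes an enthalpy $H$ [3], and they can be throttled like a fluid. The response to throttling is measured by

$$
\mu_{\rm JT}=\left(\frac{\partial T}{\partial P}\right)_{H,Q,J}. \tag{1.1}
$$

As the pressure drops, the black hole cools if $\mu_{\rm JT}>0$ and heats if $\mu_{\rm JT}<0$. The zeros of $\mu_{\rm JT}$ are the inversion states.

Ökcü and Aydıner examined this process for charged and for rotating AdS black holes [4,5]. Zhao, Xiu and Li treated the Kerr–Newman–AdS family, partly numerically [6]. They found one rising inversion curve with no endpoint. Chabab et al. found the same structure for static charged black holes in $f(R)$ gravity with $f'(R)$ held constant [7]. Curves with several branches or a maximal pressure are known for other metrics, such as those of quasi-topological electromagnetism [8] and of quantum-corrected models [9].

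In symmergent gravity, matter loops induce Newton's constant, a vacuum energy and an $R^2$ term [10]. Static, rotating and charged solutions were given in [11–13]. Soroushfar and Ramezani recently studied the throttling of the neutral static solution at fixed entropy normalization $\hat\alpha$ [14]. They reported the inversion curve $P=\pi T^2/2$ and left charge and rotation as open problems.

Two points call for a new analysis. First, the reported curve comes from an algebraic slip. At fixed $\hat\alpha$ the system is a rescaled Schwarzschild–AdS black hole, which is known to have no inversion state (see, e.g., [15]). Second, changing $P$ at fixed $\hat\alpha$ requires changing the $R^2$ coefficient continuously, although this coefficient counts particle species. If the particle content is fixed, $\hat\alpha$ must vary with $P$.

In this work we solve the problem at fixed particle content for every charge and angular momentum. The main result is the classification at the end of Sec. 3.5. For a fermion excess, the unbounded inversion curve of [4–7] is always replaced by a bounded one or removed altogether, and we find the exact conditions for each outcome. To our knowledge, neither this classification nor the neutral inversion curve of Sec. 3.2 has been obtained before.

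Section 2 sets up the geometry and the first law. Section 3 derives the Joule Thomson coefficient, the isenthalpic behavior and the inversion curves. Section 4 contains our conclusions. We set $G=\hbar=c=k_B=1$.

## 2 Geometric and Thermodynamic Framework

We first recall the solution, then express $\hat\alpha$ through the pressure, and finally construct the enthalpy.

### 2.1 Charged Rotating Symmergent Geometry

The action, with a Maxwell field in Gaussian units, is [13]

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\,\bigl[f(R)-2\Lambda-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}\bigr],\qquad
f(R)=R-\pi c_0R^2,\qquad c_0=\frac{n_B-n_F}{128\pi^2}. \tag{2.1}
$$

For constant $R$, the trace of the field equations gives $R=4\Lambda$. The remaining equations are

$$
\hat\alpha\,(R_{\mu\nu}-\Lambda g_{\mu\nu})=8\pi T_{\mu\nu},\qquad \hat\alpha=f'(4\Lambda)=1-8\pi c_0\Lambda . \tag{2.2}
$$

We require $\hat\alpha>0$, so that the entropy is positive. After the Maxwell field is divided by $\sqrt{\hat\alpha}$, these are the Einstein–Maxwell equations. They are therefore solved by the Kerr–Newman–AdS metric [16], whose radial function is

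$$
\Delta_r=(r^2+a^2)\left(1+\frac{r^2}{L^2}\right)-2mr+q^2,\qquad \Lambda=-\frac3{L^2}. \tag{2.3}
$$

For $a=q=0$ this is the metric used in [14].

### 2.2 Pressure at Fixed Particle Content

We take $P=-\Lambda/8\pi$, which is the pressure of [14], and define

$$
\nu=24\pi c_0=\frac{3(n_B-n_F)}{16\pi},\qquad b=\frac1{\hat\alpha L^2}. \tag{2.4}
$$

The integer $n_B-n_F$ is held fixed. The pressure changes through the vacuum energy, which depends continuously on the particle masses [13]. Equation (2.2) gives

$$
\hat\alpha=1+\frac{8\pi\nu}{3}P=\frac1{1-\nu b},\qquad P=\frac{3b}{8\pi(1-\nu b)},\qquad
\kappa\equiv\frac{d\ln\hat\alpha}{d\ln P}=\nu b<1 . \tag{2.5}
$$

Thus $b$ increases with $P$, and $d\ln b/d\ln P=1-\kappa$. Holographically, $1/b=L^2+\nu$ is the squared AdS radius in units of the effective Newton constant, so it measures the central charge.

For $\nu>0$ every $P>0$ is allowed. For $\nu<0$ we write

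$$
\ell=-\nu=\frac{3(n_F-n_B)}{16\pi}. \tag{2.6}
$$

In that case $b$ ranges over $(0,\infty)$ while $P$ ranges over $(0,P_{\max})$, with $P_{\max}=3/(8\pi\ell)$.

### 2.3 Thermodynamic Quantities and Extended First Law

With $\Xi=1-a^2/L^2$, the Einstein–Maxwell quantities of the metric are $M_E=m/\Xi^2$, $J_E=aM_E$, $Q_E=q/\Xi$ and $s_E=S_E/\pi=(r_+^2+a^2)/\Xi$. They obey the mass formula [17]

$$
4M_E^2=\frac{(s_E+Q_E^2+s_E^2/L^2)^2}{s_E}+4J_E^2\left(\frac1{s_E}+\frac1{L^2}\right). \tag{2.7}
$$

In the theory (2.1), the Wald entropy [18] and the conserved energy and angular momentum [19] are the Einstein values multiplied by $f'(R)$. Hence

$$
H=\hat\alpha M_E,\qquad S=\hat\alpha S_E,\qquad J=\hat\alpha J_E,\qquad Q=\sqrt{\hat\alpha}\,Q_E . \tag{2.8}
$$

For $Q=J=0$ these are the enthalpy and entropy of [14]. Writing $s=S/\pi$, Eq. (2.7) becomes

$$
4H^2=\hat\alpha\,N(s,b),\qquad N=\frac{(s+Q^2+bs^2)^2}{s}+4J^2\left(\frac1s+b\right). \tag{2.9}
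$$

It is convenient to introduce $s_0=\sqrt{4J^2+Q^4}$ and the nonnegative variables

$$
u=bs,\qquad z=\frac{Q^2}{s},\qquad j=\frac{4J^2}{s^2},\qquad \delta=z^2+j=\frac{s_0^2}{s^2},\qquad A=1+u+z. \tag{2.10}
$$

With subscripts denoting partial derivatives,

$$
\begin{aligned}
N&=sn, & n&=A^2+j(1+u),\\
N_s&=t, & t&=1+4u+3u^2+2uz-\delta=A(1+3u-z)-j,\\
N_b&=s^2v, & v&=2A+j,\\
N_{ss}&=w/s, & w&=4u+6u^2+2\delta,\\
N_{sb}&=s\eta, & \eta&=4+6u+2z.
\end{aligned} \tag{2.11}
$$

We shall also use

$$
N_{bb}=2s^3,\qquad N_{sbb}=6s^2,\qquad N_{ssb}=4+12u,\qquad N_{sss}=\frac{6(u^2-\delta)}{s^2}, \tag{2.12}
$$

and the identity

$$
\eta^2-2w=8(2+3u)A-4j. \tag{2.13}
$$

The first law $dH=T\,dS+V\,dP+\Omega\,dJ+\Phi\,dQ$ gives

$$
T=\frac{\hat\alpha\,t}{8\pi H},\qquad V=\frac{\hat\alpha\,W}{8HP},\qquad W=\kappa N+(1-\kappa)\,bN_b . \tag{2.14}
$$

At fixed $P$ this law is $\hat\alpha$ times the Einstein first law, so $T$ is the Hawking temperature. Since $T\propto N_s/\sqrt N$ at fixed $P$, the heat capacity $C_P$ has the sign of $wn-t^2/2$.

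The black holes are exactly the states with $t>0$. Indeed, Eq. (2.7) with $a=J_E/M_E$ ensures $|a|<L$ and $r_+^2=\Xi s_E-a^2>0$. Because $\Delta_r$ is convex, $T>0$ then identifies $r_+$ as its largest root.

If $s_0>0$, then $t$ increases strictly with $s$ from $-\infty$ to $+\infty$. The black holes at a given pressure therefore fill the interval $s>s_e(b)$, where $s_e$ is the extremal value at which $t=0$.

## 3 Joule Thomson Expansion and Inversion Curves

Throughout this section $Q$, $J$ and $\nu$ are fixed.

### 3.1 Joule Thomson Coefficient

The Maxwell relation $\partial_PT|_S=\partial_SV|_P$ gives

$$
\mu_{\rm JT}=\partial_SV-\frac VT\,\partial_ST=T\,\partial_S\!\left(\frac VT\right).
$$

As observed in [6], the enthalpy cancels in the ratio $V/T$. Here $V/T=\pi W/(Pt)$. From $W_s=\kappa t+(1-\kappa)u\eta$ and $WN_{ss}=w[\kappa n+(1-\kappa)uv]$ we obtain

$$
\mu_{\rm JT}=\frac{T}{Pt^2}\,(tW_s-WN_{ss})=\frac{Tu}{Pt^2}\,\Gamma,\qquad
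\Gamma=E+\xi F,\qquad \xi=-\frac\kappa u=-\frac\nu s, \tag{3.1}
$$

where

$$
E=\eta t-wv,\qquad F=uE+wn-t^2. \tag{3.2}
$$

Thus $\mu_{\rm JT}$ has the sign of $\Gamma$. Inserting (2.11) gives

$$
E=2(1+u)^2(2+3u)+2z(1+u)(1+3u)+4uz^2-j(4u+6u^2)-\delta(8+10u+6z+2j), \tag{3.3}
$$

$$
F=-1+6u^2+8u^3+3u^4+6uz(1+u)^2+\delta\bigl[4(1+u)^2+4z+2uz\bigr]+\delta^2 . \tag{3.4}
$$

The equation $E=0$ is the Einstein inversion condition and agrees with Eq. (21) of [6]. The term $\xi F$ is the symmergent contribution.

The key observation concerns the combination $\Pi=E+2F$. Using $j=\delta-z^2$,

$$
\begin{aligned}
\Pi={}&2+14u+28u^2+22u^3+6u^4+z(2+20u+30u^2+12u^3)\\
&+z^2(8u+6u^2)+2\delta(u+u^2+z+2uz+z^2).
\end{aligned} \tag{3.5}
$$

Both $\Pi$ and $F+1$ are polynomials in $(u,z,\delta)$ with positive coefficients, and

$$
\Gamma=\Pi+(\xi-2)F,\qquad \Pi\ge2 . \tag{3.6}
$$

Two consequences will be needed. First, $\Gamma>0$ at $\xi=2$. Second, at an inversion state with $\xi<2$ we have $F=\Pi/(2-\xi)>0$ and $uE=\kappa F$. Hence $wn-t^2=(1-\kappa)F>0$, and such a state has $C_P>0$.

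### 3.2 Inversion Curve of the Neutral Static Black Hole

Let $Q=J=0$ and put $y=1+3u=1+8\pi Pr_+^2$, so that $T=y/(4\pi r_+)$. Equation (3.1) reduces to

$$
\mu_{\rm JT}=\frac{T}{3Py^2}\Bigl[(2-\kappa)y^2-2+4\kappa\Bigr],\qquad y>1. \tag{3.7}
$$

The process of [14] keeps $\hat\alpha$ fixed, which means $\kappa=0$. Then

$$
\mu_{\rm JT}=\frac{4r_+\,(2+8\pi Pr_+^2)}{3\,(1+8\pi Pr_+^2)}>0 . \tag{3.8}
$$

This is also the correct simplification of Eq. (3.8) of [14], and it replaces their Eq. (3.9). The parabola $P=\pi T^2/2$ is the locus $y=2$, where $T$ is minimal at fixed $P$ and $C_P$ diverges. The coefficient $\mu_{\rm JT}$ does not vanish there.

The bracket in (3.7) has a zero with $y>1$ if and only if $\kappa<0$ or $\kappa>2$. At fixed particle content $\kappa=\nu b<1$. **An inversion curve therefore exists if and only if $n_F>n_B$.**

Using $\kappa=1-1/\hat\alpha$, the zero lies at $\hat\alpha=(4-y^2)/(y^2+2)$. Together with (2.5) and $T^2=Py^2/[2\pi(y-1)]$, this gives

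$$
P_{\rm i}=\frac{3}{4\pi\ell}\,\frac{y^2-1}{y^2+2},\qquad
T_{\rm i}^2=\frac{3}{8\pi^2\ell}\,\frac{y^2(y+1)}{y^2+2},\qquad 1<y<2 . \tag{3.9}
$$

Both functions increase with $y$. The curve runs from $T_{\rm i}=1/(2\pi\sqrt\ell)$ at $P=0$ to $\sqrt3$ times that temperature at $P_{\max}$. It lies on the small black-hole branch, and it approaches the parabola of [14] only at its endpoint $\hat\alpha\to0$. Small black holes with $T>T_{\rm i}$ heat, and all other black holes off the curve cool.

Along the curve, Eq. (2.9) gives

$$
H_{\rm i}^2=\frac{\ell\,(y+2)^4(2-y)^2}{216\,(y+1)(y^2+2)} . \tag{3.10}
$$

Since $4/(y+2)<2/(2-y)$, this decreases strictly from $\ell/16$ to $0$. An isenthalpic curve thus contains one inversion state if $H<\sqrt\ell/4$ and none otherwise.

In the first case $\Gamma\to4-\ell/(4H^2)<0$ as $P\to0$. As $P\to P_{\max}$, the relation $u(1+u)^2=4H^2b(1+\ell b)$ forces $y\to\infty$, so $\Gamma>0$. The inversion state is therefore the temperature *minimum* of the isenthalpic curve.

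### 3.3 Monotonicity at Fixed Pressure

From now on $s_0>0$. Define

$$
Y=\frac{su}{w}\,\Gamma=\frac{tW_s}{N_{ss}}-W, \tag{3.11}
$$

which has the sign of $\mu_{\rm JT}$. We show that

$$
Y_s>0\qquad\text{whenever } t>0 \text{ and } -2u\le\kappa\le1 . \tag{3.12}
$$

Differentiation gives $Y_s=t\,\partial_s(W_s/N_{ss})$. Using $sW_{ss}=\kappa w+(1-\kappa)(4u+12u^2)$ and (2.12), we find

$$
Y_s=\frac{t}{w^2}\bigl[(1-\kappa)Z_0+\kappa Z_1\bigr], \tag{3.13}
$$

where

$$
\begin{aligned}
Z_0&=w(4u+12u^2)+6u\eta(\delta-u^2)=u\bigl[16u+48u^2+36u^3-12u^2z+\delta(32+60u+12z)\bigr],\\
Z_1&=w^2+6t(\delta-u^2),\\
Z_0-Z_1&=6u^2+24u^3+18u^4+2\delta^2+\delta(12u^2-8u-6).
\end{aligned} \tag{3.14}
$$

The bracket in (3.13) is affine in $\kappa$, so it suffices to check the two ends of the interval.

At $\kappa=1$ the bracket is $Z_1$, which is clearly positive if $\delta\ge u^2$. If $\delta<u^2$, we use $2uz-\delta\le u^2$, which gives $t\le(1+2u)^2$. Then $6tu^2<u^2(4+6u)^2\le w^2$, and again $Z_1>0$.

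At $\kappa=-2u$, the last line of (3.14) gives

$$
Z_0+2u(Z_0-Z_1)\ge Z_0-2u\delta(6+8u)=u\bigl[16u+48u^2+36u^3-12u^2z+\delta(20+44u+12z)\bigr].
$$

This is positive because $44u\delta+36u^3\ge44uz^2+36u^3\ge12u^2z$. This proves (3.12), and it shows in particular that $Z_0>0$.

The end values of $Y$ are

$$
Y(s_e)=-W(s_e),\qquad Y>0\ \text{ for large } s. \tag{3.15}
$$

The second statement follows from $\Gamma\sim(6-3\kappa)u^3$.

### 3.4 Isenthalpic Curves for a Boson Excess

Let $\nu>0$, so that $0<\kappa<1$ and $W>0$. By (3.12) and (3.15), **there is exactly one inversion state at each pressure.** Black holes of smaller entropy heat, and those of larger entropy cool. We now show that this state is a strict temperature maximum along its isenthalpic curve.

On an isenthalpic curve, $N=4H^2(1-\nu b)$ is linear in $b$, and $T\propto t/(1-\nu b)$. Let a prime denote $d/db$ along the curve, and write $s'=-s^2p$. Then $t'=s(\eta-wp)$. Differentiating $N$ twice gives $ts''=-s^3(2-2\eta p+wp^2)$. With (2.12),

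$$
\frac{t''}{s^2}=\Theta(p)\equiv6-(8+24u)p+6(u^2-\delta)p^2-\frac wt\,(2-2\eta p+wp^2). \tag{3.16}
$$

At an inversion state $T''$ has the sign of $t''$. Moreover $t'=-\nu\hat\alpha t\le0$ there, so $p\ge p_0\equiv\eta/w$. Expanding the quadratic about $p_0$,

$$
\Theta(p)=\Theta(p_0)-\frac{2Z_0}{uw}(p-p_0)-\frac{Z_1}{t}(p-p_0)^2\le\Theta(p_0), \tag{3.17}
$$

where

$$
\Theta(p_0)=\frac6{w^2}\Bigl[4(\delta-uz)^2-\delta\eta^2\Bigr]+\left[\frac{\eta^2-2w}{t}-(8+12u)p_0\right]. \tag{3.18}
$$

The first bracket is negative. To see this, note that $t>0$ implies $\delta<(2+3u+z)^2=\eta^2/4$, and that $u<\eta/2$. Since $z\le\sqrt\delta$,

$$
|\delta-uz|\le\sqrt\delta\,\max(\sqrt\delta,u)<\tfrac12\sqrt\delta\,\eta .
$$

The second bracket is not positive. By Sec. 3.1, $E=-\xi F\ge0$ at the inversion state, which means $v/t\le p_0$. Equation (2.13) and $v\ge2A$ give $\eta^2-2w\le(8+12u)v$, and the claim follows.

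Hence $T''<0$ at every inversion state. An isenthalpic curve is defined for those $b$ with $N(s_e(b),b)<4H^2(1-\nu b)$. These form an interval, because the left side increases with $b$ and the right side does not. **Each isenthalpic curve therefore has at most one inversion state, which is its global temperature maximum.**

In the coordinates $(P,H)$ we have shown that $\partial_P\mu_{\rm JT}<0$ and $\partial_H\mu_{\rm JT}>0$ on the inversion curve. Thus $dH_{\rm i}/dP>0$, and

$$
\frac{dT_{\rm i}}{dP}=\frac1{C_P}\,\frac{dH_{\rm i}}{dP}>0 . \tag{3.19}
$$

The inversion temperature rises with pressure. The argument also applies at $\nu=0$, in agreement with the curves plotted in [6].

### 3.5 Structure of the Inversion Curve for a Fermion Excess

Now let $\nu=-\ell<0$, so that $\xi=\ell/s$. By (3.6), every black hole with $s=\ell/2$ cools. We treat the two sides of this value separately.

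**States with $s\ge\ell/2$.** Here $\kappa\ge-2u$, so (3.12) applies. Let $N_e(b)=N(s_e(b),b)$. Since $N_s=0$ at extremality, $dN_e/db=N_b$, and

$$
W(s_e)=b\,\varphi(b),\qquad \varphi=(1+\ell b)\frac{dN_e}{db}-\ell N_e . \tag{3.20}
$$

At extremality $j=A(1+3u-z)$. This gives $v=A(3+3u-z)$ and $n-uv=2A(1+u)$, so that

$$
\varphi=s_eA\bigl[s_e(3+3u-z)-2\ell(1+u)\bigr]. \tag{3.21}
$$

If $s_e\le\ell/2$, then $\varphi<0$ by (3.21). In this case $Y$ is positive at $s=\ell/2$ and increases afterwards, so it has no zero. If $s_e>\ell/2$, then $Y$ increases from $-b\varphi$ to positive values. In both cases, the range $s\ge\ell/2$ contains exactly one inversion state if $\varphi(b)>0$ and none otherwise.

The function $\varphi$ is strictly decreasing. Indeed,

$$
\frac{d\varphi}{db}=(1+\ell b)\left(N_{bb}-\frac{N_{sb}^2}{N_{ss}}\right)=-(1+\ell b)\,\frac{s_e^3}{w}\,(\eta^2-2w), \tag{3.22}
$$

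and (2.13) with $j\le A(1+3u)$ gives $\eta^2-2w\ge12A(1+u)>0$.

The extremality condition implies $\delta\ge4u$, that is, $s_e^3\le s_0^2/(4b)$. Hence $s_e\to0$ and $\varphi<0$ for large $b$. At $b=0$ we have $s_e=s_0$, so $\varphi(0)>0$ if and only if

$$
\ell<\ell_-\equiv\frac{3\sqrt{4J^2+Q^4}-Q^2}{2}. \tag{3.23}
$$

When (3.23) holds, $\varphi$ has a unique zero $b_*$, and the inversion state exists exactly for $b<b_*$. At $b_*$ the function $Y$ vanishes at $s_e$ and is positive for all larger $s$. By continuity, the inversion state tends to the extremal one as $b\to b_*$, so $T_{\rm i}\to0$.

The whole arc has $C_P>0$ by Sec. 3.1. Its temperature is bounded, because $\Gamma\ge E-\xi$ is positive for large $s$ uniformly in $b$, by (3.3).

**States with $s<\ell/2$.** Here $\xi>2$, and $\Gamma$ has the sign of $\Psi-1$, where

$$
\Psi=(F+1)+\frac{\Pi}{\xi-2},\qquad \frac1{\xi-2}=\sum_{k\ge0}2^k\left(\frac s\ell\right)^{k+1}. \tag{3.24}
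$$

By (3.4) and (3.5), $\Psi$ is a convergent sum of powers of $s$ and $b$ with nonnegative coefficients. It is therefore strictly convex in $\ln s$ and strictly increasing in $b$. It diverges as $s\to0$, through the term $\delta^2$, and also as $s\to\ell/2$.

Consequently $\psi(b)=\min_s\Psi$ is continuous and strictly increasing for $b\ge0$. It is unbounded, since

$$
\Psi\ge4\delta+6u^2\ge4\sqrt6\,s_0b .
$$

Furthermore, $\Psi\le1$ implies $\delta<1/4$ and hence $t>0$. Every solution of $\Psi\le1$ is thus a black hole.

If $\psi(0)\ge1$, there is no inversion state in this range at any $P>0$. If $\psi(0)<1$, there is a unique $b_*$ with $\psi(b_*)=1$. Then $\Gamma$ has two simple zeros for $b<b_*$, one double zero at $b_*$, and none for $b>b_*$.

It remains to decide when $\psi(0)<1$. At $b=0$,

$$
E_0=4+2z-\delta(8+6z+2j),\qquad F_0=-1+4\delta+4z\delta+\delta^2 . \tag{3.25}
$$

For $s<\ell/2$, Eq. (3.6) shows that $\Gamma<0$ at $b=0$ if and only if $F_0<0$ and $\ell>sE_0/(-F_0)$. Conversely, whenever $F_0<0$,

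$$
\frac{sE_0}{-F_0}=s\left(2+\frac{E_0+2F_0}{-F_0}\right)\ge4s>8s_0, \tag{3.26}
$$

where we used $E_0+2F_0\ge2$, $-F_0\le1$ and $\delta<1/4$. So $\ell>sE_0/(-F_0)$ already implies $s<\ell/2$. It follows that $\psi(0)<1$ if and only if

$$
\ell>\ell_+\equiv\min_{\{s:\ F_0<0\}}\ \frac{sE_0}{-F_0}. \tag{3.27}
$$

The minimum exists because the ratio diverges at both ends of its range. Finally, (3.23) and (3.26) give

$$
\ell_-\le\tfrac32s_0<8s_0<\ell_+ . \tag{3.28}
$$

The two kinds of inversion therefore never occur for the same $(Q,J,\ell)$, and there is always a gap between them.

**Classification.** Write $P_*=3b_*/[8\pi(1+\ell b_*)]$, which is smaller than $P_{\max}$. For every $(Q,J)\ne(0,0)$ we have established the following.

| Particle content | Inversion states at pressure $P$ | Heating states |
|---|---|---|
| $n_B>n_F$ | One for every $P>0$, with $T_{\rm i}$ increasing | Between extremality and the inversion entropy |
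| $0<\ell<\ell_-$ | One for $P<P_*$ and none for $P\ge P_*$, with $T_{\rm i}\to0$ as $P\to P_*$ | Between extremality and the inversion entropy, for $P<P_*$ |
| $\ell_-\le\ell\le\ell_+$ | None | None |
| $\ell>\ell_+$ | Two for $P<P_*$, merging at $P_*$, and none for $P>P_*$ | Between the two inversion entropies, for $P<P_*$ |

All remaining black holes cool.

### 3.6 Explicit Thresholds and Other $f(R)$ Theories

For $J=0$, Eqs. (3.3) and (3.4) factorize:

$$
\Gamma=A^2\left[4+6u-6z+\frac{\ell z}{Q^2}\,(3u^2+2u+z^2+2z-1)\right]. \tag{3.29}
$$

The bracket is quadratic in $u$, so the inversion curve is explicit in terms of $z$.

Here $\ell_+/Q^2$ is the minimum of $(4-6z)/[z(1-2z-z^2)]$ on $0<z<\sqrt2-1$. The derivative vanishes when $(z-1)(3z^2+3z-1)=0$, which selects $z=(\sqrt{21}-3)/6$. Hence

$$
\ell_-=Q^2,\qquad \ell_+=(9+3\sqrt{21})\,Q^2 . \tag{3.30}
$$

With (2.6), a static charged black hole has no inversion state at any pressure if and only if

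$$
\frac{16\pi}{3}\,Q^2\le n_F-n_B\le16\pi\,(3+\sqrt{21})\,Q^2 . \tag{3.31}
$$

For $0<\ell<Q^2$, the zero of (3.21) satisfies $z=1+3u$ and $s=\ell(1+u)$. The arc therefore ends at

$$
P_*=\frac{3u_*}{8\pi\ell\,(1+2u_*)},\qquad u_*=\frac{\sqrt{1+3Q^2/\ell}-2}{3}. \tag{3.32}
$$

For $Q=0$, the stationarity condition in (3.27) is $(j-1)(j^3+9j^2+18j-2)=0$. Let $j_*\approx0.1055$ be the positive root of the cubic. Then

$$
\ell_-=3|J|,\qquad \ell_+=\frac{4\,(2-4j_*-j_*^2)}{\sqrt{j_*}\,(1-4j_*-j_*^2)}\,|J|\approx34.0\,|J| . \tag{3.33}
$$

The statements at fixed pressure extend beyond symmergent gravity. Equations (2.9) and (3.1), with $\xi=-\kappa/u$, hold for the constant-curvature black holes of any $f(R)$ theory in which only $\Lambda$ is varied. One takes $P=-R/32\pi$, $\hat\alpha=f'(R)>0$ and $\kappa=Rf''/f'$. At a given pressure:

- A neutral static black hole has an inversion state if and only if $\kappa\notin[0,2]$.
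- For $s_0>0$ and $0\le\kappa<1$ there is exactly one inversion state.
- For $s_0>0$ and $\kappa<0$ there are at most two, and Sec. 3.5 decides their number with $\ell=-\kappa/b$.

## 4 Conclusion

We have determined the cooling and heating regions of the Kerr–Newman–AdS family in symmergent gravity at fixed particle content. The neutral inversion curve reported in [14] does not exist at fixed $\hat\alpha$. A true one, Eq. (3.9), appears when $\hat\alpha$ follows the pressure and fermions outnumber bosons.

With charge or rotation, the structure depends on the sign of $n_B-n_F$. A boson excess preserves a single rising inversion curve made of temperature maxima. Any fermion excess confines heating to a bounded part of the $(P,T)$ plane. In the window $\ell_-\le\ell\le\ell_+$ heating disappears completely, even arbitrarily close to extremality.

These results are exact for the action (2.1) and its constant-curvature solutions. The neutral curve and the two-branch regime occur at $S<3(n_F-n_B)/32$, where terms omitted from that action may matter. We have not examined dynamical stability. For a fermion excess and $(Q,J)\ne(0,0)$, we counted the inversion states at each pressure but not those on a single isenthalpic curve. That count, and the interpretation of $\ell_\pm$ in the dual field theory, are left for future work.
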